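\documentclass[aps,prl,twocolumn,amsmath,amssymb]{revtex4}
\def\eps{\varepsilon}
\def\E{\overline{\cal E}}
\def\Sd{\bar S_d}

\begin{document}
\title{The $\eps$ expansion for three-dimensional turbulence:
exact factorization of the singularities at two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The poles at $d=2$ in the $\eps$ expansion of the stochastic theory of turbulence are summed completely, to all orders of perturbation theory. In the Green functions they amount to one rational factor in the amplitude of the random force. The remaining series is free of these poles and follows from the ordinary expansion without additional graphs. In three dimensions the two-loop correction to the Kolmogorov constant is half that of the known partial summation, and the two-loop value is $C=2.10$.
\end{abstract}

\maketitle

Renormalization-group (RG) analysis of the randomly stirred Navier-Stokes equation~\cite{FNS,DM,AVP} gives the exponents of Kolmogorov scaling exactly. The amplitudes are obtained only as series in a parameter $\eps$ whose physical value is 2. The usual test of these series is the Kolmogorov constant $C$ in the inertial-range law
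\begin{equation}
S_2(r)=C(\E r)^{2/3}.
\end{equation}
Here $S_n$ denotes the longitudinal structure function of order $n$ and $\E$ the mean dissipation rate. The recommended experimental value is $C\approx2.0$~\cite{Monin,Sreeni}.

The first two orders of the expansion give $C=1.47$ and $3.02$~\cite{AAKV}. Adzhemyan, Honkonen, Kompaniets and Vasil'ev~\cite{AHKV1,AHKV2} traced the large correction to poles of the coefficients at the space dimension $d=2$. They supplemented the $n$-loop calculation by a second one, in the double expansion of Refs.~\cite{Ronis,HN}. This sums the $n$ leading poles in every order and leads to $C=1.79$ and $2.37$. The later scheme of Ref.~\cite{AHH}, applied at one loop, also reproduces the $n$ leading poles. At $d=3$ the expansion is still known to two loops only~\cite{ADEK}. In this Letter we show that all the poles, leading and subleading, are contained in one elementary factor, which we find exactly. No second calculation is then needed, and the two-loop estimate of $C$ improves. We also obtain the corresponding all-order results for the correction exponent and the turbulent Prandtl number.

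The model is defined by the action
\begin{equation}
S=\varphi'D\varphi'/2+\varphi'\left[-\partial_t\varphi+\nu_0\partial^2\varphi-(\varphi\partial)\varphi\right]
\label{action}
\end{equation}
for the transverse velocity $\varphi$ and response field $\varphi'$. The force correlator $D$ is white in time and has the spectrum
\begin{equation}
d_f(k)=D_0k^{4-d-2\eps}=D_0k^{2-2\sigma},
\label{df}
\end{equation}
where $d=2+2\Delta$ and $\sigma=\eps+\Delta$. All graphs are massless and are regularized analytically and dimensionally. Following Ref.~\cite{AAKV}, we extract $C$ and the skewness factor ${\cal S}$ from the universal ratio
\begin{gather}
Q(\eps)=\frac{r\partial_rS_2}{(-S_3)^{2/3}}=\eps^{1/3}\sum_{k=0}^\infty Q_k(d)\eps^k,
\label{Q}\\
C=\frac32\left[\frac{12}{d(d+2)}\right]^{2/3}\!Q(2),\quad
{\cal S}=-\left[\frac{2}{3Q(2)}\right]^{3/2}\!.
\label{CS}
\end{gather}
The leading coefficient is $Q_0=[4(d+2)]^{1/3}/3$, and the energy balance fixes $S_3$ exactly~\cite{AAKV,AHKV1}:
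\begin{equation}
S_3(r)=-\frac{3(d-1)\Gamma(2-\eps)(r/2)^{2\eps-3}D_0}{(4\pi)^{d/2}\Gamma(d/2+\eps)}.
\label{S3}
\end{equation}

The coefficient $Q_k$ has a pole of order $k$ at $\Delta=0$, so that
\begin{equation}
Q=\eps^{1/3}\sum_{k,l\ge0}q_{kl}\,x^k\Delta^l,\qquad x\equiv\eps/\Delta .
\label{qkl}
\end{equation}
The $n$-loop approximation $Q^{(n)}_{eff}$ of Ref.~\cite{AHKV1} keeps the terms with $k<n$ or $l<n$. Those with $l<n$ come from the double expansion, in which each order is {\it a priori} a new function of $x$.

Call a formal series $\sum_ka_k(\Delta)\eps^k$ {\it regular} if every $a_k$ is holomorphic near $\Delta=0$. Sums and products of regular series are regular. So are inverse and fractional powers, provided $a_0(0)\ne0$. Our main result is that, to all orders,
\begin{gather}
Q(\eps)=Q_0(d)\,\eps^{1/3}P(\eps/\Delta)\,F(\eps,d),
\label{main}\\
P(x)=\left(\frac{1+x}{1+2x/3}\right)^{2/3},\quad
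F=1+\sum_{k=1}^\infty f_k(d)\eps^k,\nonumber
\end{gather}
where the series $F$ is regular. More generally, the poles of every Green function in the scaling regime enter only through the combination
\begin{equation}
\widetilde D=D_0\,\frac{\eps+\Delta}{\Delta+2\eps/3}.
\label{Dt}
\end{equation}
The numerator and the denominator of (\ref{Dt}) have different origins, and we derive them in turn. We then show that the fixed point produces no other singularity.

Consider first the wider class of spectra
\begin{equation}
d_f(k)=k^2\Big(D'+\sum_{a=1}^mD_ak^{-2\sigma_a}\Big)
\label{ext}
\end{equation}
with independent small exponents $\sigma_a$. At $\Delta=\sigma_a=0$ a one-irreducible function with $N$ legs $\varphi$ and $N'$ legs $\varphi'$ has canonical dimension $4-N-N'$. Causality requires $N'\geq1$, and each leg $\varphi'$ factors out its own wave vector. The actual degree of divergence is therefore $4-N-2N'$. This leaves the counterterms $\varphi'\partial^2\varphi$, $\varphi'\partial^2\varphi'$ and $\varphi'(\varphi\partial)\varphi$. Galilean invariance ties the last to $\varphi'\partial_t\varphi$, which cannot occur because it has no spatial derivative. Thus only $\nu_0$ and $D'$ are renormalized. For $m=1$ this is the renormalization of Honkonen and Nalimov~\cite{HN,AHKV2}. Neither the power counting nor the Galilean symmetry depends on $m$.

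Let $G(k)$ be the equal-time velocity correlator and $R(k,t)$ the response function, both with the transverse projector removed. Define the effective viscosity by $\int_0^\infty R(k,t)\,dt=1/[\nu(k)k^2]$. As renormalized parameters at the scale $\mu$ we take $\nu=\nu(\mu)$ and
\begin{equation}
s=\frac{\Sd\,\mu^{2\Delta}G(\mu)}{8\nu^2},\qquad
u_a=\frac{\Sd D_a\mu^{2\Delta-2\sigma_a}}{16\nu^3},
\label{norm}
\end{equation}
where $\Sd=2/[(4\pi)^{d/2}\Gamma(d/2)]$. These conditions determine $\nu_0$ and $D'$ order by order in $s$ and $u_a$. The frequency integral defining $G$ converges, so the scheme differs from ordinary subtraction at $k=\mu$ by a finite renormalization. In the tree approximation
\begin{equation}
\frac{\Sd\,\mu^{2\Delta}G(k)}{8\nu^2}=s+\sum_au_a\left[(k/\mu)^{-2\sigma_a}-1\right].
\label{tree}
\end{equation}

We use the renormalization theorem in its standard analytic form, in which each line may carry its own exponent~\cite{Speer,BM,Vasiliev}. Let $X$ be a renormalized Green function at nonexceptional arguments, made dimensionless with $\mu$ and $\nu$, or a wave-number derivative of one. The theorem states that each coefficient of the expansion of $X$ in $s$ and $u_a$ is holomorphic in $(\Delta,\sigma_1,\dots,\sigma_m)$ near the origin. Indeed, the subtractions make all ultraviolet degrees negative, and small changes of the exponents do not spoil the convergence. There are no infrared divergences near the origin, where the equal-time propagator is constant and self-energy insertions vanish as $k^2$ up to logarithms. The neighborhood may shrink with the order, which is immaterial for formal series.

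Now let $m=1$, $D_1=D_0$, $\sigma_1=\sigma$, $u_1=u$, and write $X=\sum X_{nj}s^nu^j$. We claim that $X_{nj}$ is divisible by $\sigma^j$. To see this, take the model (\ref{ext}) with $m=j$, and let $Y(\Delta,\sigma_1,\dots,\sigma_j)$ be the coefficient of $s^nu_1\cdots u_j$ in $X$. If $\sigma_a=0$, the bare theory contains $D'$ and $D_a$ only through their sum. That sum and $\nu_0$ are fixed by $\nu$, $s$ and the other charges, so $X$ does not depend on $u_a$. Hence the holomorphic function $Y$ vanishes on each hyperplane $\sigma_a=0$ and is divisible by $\sigma_1\cdots\sigma_j$. When all $\sigma_a$ equal $\sigma$, the theory depends on the $u_a$ only through $u=\sum u_a$, and $Y=j!\,X_{nj}$. This proves the claim.

It follows that every $X$ is a power series in the two charges
\begin{equation}
s\quad\mbox{and}\quad w=\sigma u=\frac{(\eps+\Delta)\,\Sd D_0\mu^{-2\eps}}{16\nu^3},
\label{w}
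\end{equation}
with coefficients holomorphic at $\eps=\Delta=0$. Combining a power law with its local limit in this way is a device known from the crossover between long- and short-range interactions~\cite{HN89,Janssen}. Here it supplies the numerator of (\ref{Dt}). In particular, the functions
\begin{equation}
\gamma=-k\partial_k\ln\nu(k)\Big|_{k=\mu},\quad
H=\frac{\Sd\,\mu^{2\Delta}}{8\nu^2}\,k\partial_kG(k)\Big|_{k=\mu}
\end{equation}
are such series, and $\gamma$ vanishes at $s=w=0$.

The denominator comes from the fluctuation-dissipation theorem~\cite{FNS,Deker}. At $w=0$ and $\sigma\neq0$ only the local force $D'k^2$ is present. Put $\Theta=D'/2\nu_0$. Since $\int\varphi(\varphi\partial)\varphi=0$, the action (\ref{action}) is invariant under
\[
\varphi(t)\to-\varphi(-t),\qquad \varphi'(t)\to\varphi'(-t)-\varphi(-t)/\Theta .
\]
Applied to $\langle\varphi\varphi'\rangle$, this shows that the velocity correlator equals $\Theta R(k,|t|)$. As $R(k,+0)=1$, we have $G(k)=\Theta$ for all $k$. Thus $H$ vanishes identically at $w=0$. Together with (\ref{tree}) this gives
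\begin{equation}
H=-2w\,h(s,w),\qquad h(0,0)=1,
\end{equation}
where $h$ again has holomorphic coefficients. Differentiating the definitions (\ref{norm}) and (\ref{w}) at fixed bare parameters, we obtain the exact flow equations
\begin{align}
\mu\partial_\mu s&=2s(\Delta+\gamma)-2wh,\nonumber\\
\mu\partial_\mu w&=w(-2\eps+3\gamma).
\label{flow}
\end{align}

We now return to the ordinary $\eps$ expansion at a fixed small $\Delta>0$. The model (\ref{df}) is the case $D'=0$. It is renormalized by the viscosity alone and has the single charge $u$. The quantity $s$ is then a series $\psi(u)=u+O(u^2)$ whose coefficients are finite at $\eps=0$, though singular at $\Delta=0$. The model therefore occupies the invariant curve $(s,w)=(\psi(u),\sigma u)$ of the flow (\ref{flow}). Its fixed point $u_*=O(\eps)$ gives series $s_*,w_*=O(\eps)$ that satisfy
\begin{equation}
\gamma(s_*,w_*)=2\eps/3,\quad
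w_*h_*=(\Delta+2\eps/3)\,s_*,
\label{fp}
\end{equation}
with $h_*=h(s_*,w_*)$. The singular function $\psi$ does not appear in these equations.

Insert $s_*=\sum_{k\ge1}s_k\eps^k$ and $w_*=\sum_{k\ge1}w_k\eps^k$ in (\ref{fp}). At order $\eps^k$ we get
\begin{equation}
\gamma^0_ss_k+\gamma^0_ww_k=a_k,\qquad w_k-\Delta s_k=b_k .
\label{rec}
\end{equation}
Here $\gamma^0_s$ and $\gamma^0_w$ are the derivatives of $\gamma$ at $s=w=\eps=0$. The right-hand sides are polynomials in the lower coefficients, with factors holomorphic at $\Delta=0$; in particular $a_1=2/3$ and $b_1=0$. The determinant of (\ref{rec}) is the coefficient of $u$ in $\gamma(\psi(u),\sigma u)$ at $\eps=0$. This is the known one-loop coefficient~\cite{AVP,AAKV}, which in our normalization reads
\begin{equation}
\gamma^0_s+\Delta\gamma^0_w=\frac{4(d-1)}{d+2}.
\label{det}
\end{equation}
It equals 1 at $d=2$. By induction, all $s_k$ and $w_k$ are holomorphic at $\Delta=0$. Hence $s_*/\eps$, $w_*/\eps$ and $h_*$ are regular, with
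\begin{equation}
s_*=\frac{(d+2)\,\eps}{6(d-1)}+O(\eps^2),\qquad h_*=1+O(\eps).
\label{sstar}
\end{equation}

Every $X(s_*,w_*)$ is now a regular series. The only remaining ingredient of a Green function is its unit $\nu(\mu)$. From (\ref{w}) and the second equation (\ref{fp}), in the scaling regime
\begin{equation}
\nu^3(k)=\frac{\Sd\,h_*}{16s_*}\,\widetilde D\,k^{-2\eps}.
\label{nu}
\end{equation}
Apart from the explicit power of $\eps$ in $s_*$, the coefficient of $\widetilde D$ is regular and nonzero at the origin. This proves the statement made about (\ref{Dt}).

For the equal-time correlator, (\ref{norm}) and (\ref{nu}) give
\begin{equation}
G(k)=Ak^{2-d-4\eps/3},\qquad A^3=2s_*h_*^2\widetilde D^2/\Sd .
\label{A}
\end{equation}
The structure function is
\[
S_2=2\int\frac{d{\bf k}}{(2\pi)^d}\,G(k)(1-z^2)(1-\cos krz),
\]
where $z$ is the cosine of the angle between ${\bf k}$ and ${\bf r}$. The Fourier transform of the power law yields
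\begin{equation}
r\partial_rS_2=\frac{2(d-1)\Gamma(2-2\eps/3)(r/2)^{4\eps/3-2}A}{(4\pi)^{d/2}\Gamma(d/2+2\eps/3)}.
\label{dS2}
\end{equation}
Substituting (\ref{S3}), (\ref{A}) and (\ref{dS2}) in (\ref{Q}), we find
\begin{gather}
Q^3=\frac89(d-1)\,B\,s_*h_*^2\,P^3(\eps/\Delta),
\label{Q3}\\
B=\frac{\Gamma(d/2)\,\Gamma^2(d/2+\eps)\,\Gamma^3(2-2\eps/3)}{\Gamma^3(d/2+2\eps/3)\,\Gamma^2(2-\eps)}.\nonumber
\end{gather}
The series $B$ is regular and equals 1 at $\eps=0$. By (\ref{sstar}), the coefficient of $P^3$ in (\ref{Q3}) is $4(d+2)\eps/27=Q_0^3\eps$ times a regular series beginning with 1. Taking the cube root completes the proof of (\ref{main}).

Both singular lines of $P$ have a simple meaning. At $\eps=-\Delta$ the force (\ref{df}) turns into thermal noise. At $2\eps+3\Delta=0$ the spectrum (\ref{A}) turns into equipartition, which carries no energy flux.

Let us compare (\ref{main}) with the partial summation. Write
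\[
P=\sum_kp_kx^k=1+\frac29x-\frac{13}{81}x^2+\frac{256}{2187}x^3-\dots
\]
and $Q_0F=\sum c_{jl}\eps^j\Delta^l$. Then
\begin{gather}
Q_k(d)=Q_0(d)\sum_{j=0}^k\frac{p_{k-j}\,f_j(d)}{\Delta^{k-j}},\quad f_0=1,
\label{Qk}\\
q_{kl}=\sum_{j=0}^{\min(k,l)}p_{k-j}\,c_{j,l-j}.
\label{qc}
\end{gather}
Relation (\ref{Qk}) determines $f_k$ recursively from the ordinary expansion. It also expresses the entire pole part of $Q_k$ through lower orders. Relation (\ref{qc}) shows that the infinitely many $q_{kl}$ with a given $l$ are fixed by $l+1$ numbers. The $n$-loop double expansion of $Q$ is thus a consequence of the $n$-loop ordinary expansion.

This can be tested at two loops. Equation (\ref{main}) requires the leading term of the double expansion to be $Q_0(2)\eps^{1/3}P$. It also requires the next-order correction factor to be the polynomial $1+f_1(2)\eps+\Delta/6$, where $1/6$ comes from expanding $Q_0(d)$. The direct calculation of Ref.~\cite{AHKV1} gave exactly this leading term and the factor $1+0.5181\eps+\Delta/6$.

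The natural $n$-loop approximation is now
\begin{equation}
Q^{(n)}=Q_0(d)\,\eps^{1/3}P(\eps/\Delta)\sum_{k=0}^{n-1}f_k(d)\eps^k .
\label{Qn}
\end{equation}
By (\ref{qc}) it reproduces every term kept in $Q^{(n)}_{eff}$. Its relative error is $\eps^n$ times a regular series, and so has no pole at $d=2$ in any order.

The earlier approximation does not have this property for any $n$. At fixed $x$, the leading term of its relative error is
\[
\frac{Q-Q^{(n)}_{eff}}{Q}\simeq\frac{\Delta^n}{c_{00}}
\Bigg[\sum_{j=0}^nc_{j,n-j}x^j-\frac{\sum_{k<n}q_{kn}x^k}{P(x)}\Bigg].
\]
Since $Q_0\propto(1+\Delta/2)^{1/3}$, we have $q_{0n}\ne0$. As $P$ is not rational, the bracket is not a polynomial. The error therefore contains terms $\eps^k\Delta^{n-k}$ with arbitrarily large $k$.

At $d=3$ we have $Q_0=0.9048$, and the known two-loop coefficient is $Q_1=0.4748$~\cite{AAKV,AHKV1} (it is labeled $Q_2$ in the text of Ref.~\cite{AHKV1}). Equation (\ref{Qk}) gives
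\begin{equation}
f_1(3)=\frac{Q_1}{Q_0}-\frac49=0.5248-0.4444\simeq0.080 .
\end{equation}
This is close to the value of about $1/20$ found for $Q_1/Q_0$ as $d\to\infty$~\cite{AHKV1}, where the poles play no role. At $\eps=2$ the singular factor is $P(4)=(15/11)^{2/3}=1.2297$. From (\ref{Qn}) and (\ref{CS}) we obtain $Q^{(1)}=1.402$, $Q^{(2)}=1.627$ and
\begin{align}
C^{(1)}&=1.81,& C^{(2)}&=2.10,\nonumber\\
{\cal S}^{(1)}&=-0.33,& {\cal S}^{(2)}&=-0.26 .
\end{align}

\begin{table}
\caption{\label{tab}The Kolmogorov constant at $d=3$ in the plain $\eps$ expansion~\cite{AAKV}, with partial summation of the poles~\cite{AHKV1}, and with complete summation, Eq.~(\ref{Qn}).}
\begin{ruledtabular}
\begin{tabular}{lccc}
&plain&partial&complete\\
\hline
one loop&1.47&1.79&1.81\\
two loops&3.02&2.37&2.10\\
relative correction&105\%&32\%&16\%\\
\end{tabular}
\end{ruledtabular}
\end{table}

The three procedures are compared in Table~\ref{tab}. Complete summation halves the two-loop correction left by the partial one. It also reduces the distance of the two-loop value from $C\approx2.0$ from $0.37$ to $0.10$. The factor $P$ is unique up to a regular factor, so some freedom remains in truncating the regular part. For example, truncating $F^3$ or $1/F$ in place of $F$ gives $C^{(2)}=2.07$ or $2.16$.

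The same equations describe the poles of the correction exponent $\omega$. Let $M$ be the Jacobian matrix of the flow (\ref{flow}) at the fixed point. With subscripts on $\gamma$ and $h$ denoting derivatives,
\begin{align*}
M_{ss}&=2\Delta+4\eps/3+2s\gamma_s-2wh_s,& M_{ws}&=3w\gamma_s,\\
M_{sw}&=2s\gamma_w-2h-2wh_w,& M_{ww}&=3w\gamma_w .
\end{align*}
The tangent to the invariant curve $D'=0$ is an eigenvector of $M$ with eigenvalue $\omega$. We have $\det M=3w_*(\gamma_wM_{ss}-\gamma_sM_{sw})$, and the expression in parentheses equals 2 at $\eps=\Delta=0$. Using (\ref{fp}) and (\ref{sstar}), we conclude that $\omega$ is the root, vanishing at $\eps=0$, of
\begin{equation}
\omega^2-(2\Delta+\eps\tau)\,\omega+\frac43\,\eps(2\eps+3\Delta)\,W=0 .
\label{omega}
\end{equation}
The series $\tau$ and $W$ are regular, and equal $8/3$ and $1$ at $\eps=\Delta=0$. All the poles of $\omega$ at $d=2$ thus arise from solving a quadratic equation.

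Finally, add a passive scalar $\theta$ and define its effective diffusivity $\kappa(k)$ in the same way as $\nu(k)$. The scalar response function needs only the counterterm $\theta'\partial^2\theta$. The argument leading to (\ref{w}) applies unchanged, with coefficients that are also holomorphic in $v=\kappa(\mu)/\nu(\mu)$ near any $v>0$. In the scaling regime $\gamma_\kappa\equiv-k\partial_k\ln\kappa=2\eps/3$. At $\eps=\Delta=w=0$ the known one-loop term is $\gamma_\kappa=4s/[v(1+v)]$~\cite{AHKS}. Divided by $\eps$, the scaling condition becomes an equation for $v$ with regular coefficients. At $\eps=\Delta=0$ it reduces to $v(1+v)=4$, whose positive root is simple. Solving order by order as in (\ref{rec}), we find that the turbulent Prandtl number $1/v_*$ is regular. The cancellation of its poles, discovered at two loops in Ref.~\cite{AHKS}, therefore holds in every order.

In conclusion, the singularities of the $\eps$ expansion at $d=2$ are summed exactly by the substitution (\ref{Dt}). Any future three-loop value of $Q_2(3)$ can be inserted directly in (\ref{Qk}) and (\ref{Qn}), with no calculation near two dimensions.

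Equation (\ref{main}) is an identity between formal series. It does not establish the convergence of $F$, and setting $\eps=2$ remains an extrapolation. A recent five-loop calculation at $d\to\infty$ suggests an obstacle to that extrapolation~\cite{ADEK}, which is unrelated to the poles treated here. Nor have we summed the singularities expected at $d=1$~\cite{AHKV1}, where the determinant (\ref{det}) vanishes. They may account for the comparatively large value $f_1(2)\simeq0.52$.

\begin{thebibliography}{99}
\bibitem{FNS} D.~Forster, D.~R.~Nelson, and M.~J.~Stephen, Phys. Rev. A {\bf 16}, 732 (1977).
\bibitem{DM} C.~De~Dominicis and P.~C.~Martin, Phys. Rev. A {\bf 19}, 419 (1979).
\bibitem{AVP} L.~Ts.~Adzhemyan, A.~N.~Vasil'ev, and Yu.~M.~Pis'mak, Theor. Math. Phys. {\bf 57}, 1131 (1983).
\bibitem{Monin} A.~S.~Monin and A.~M.~Yaglom, {\it Statistical Fluid Mechanics}, Vol.~2 (MIT Press, Cambridge, MA, 1975).
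\bibitem{Sreeni} K.~R.~Sreenivasan, Phys. Fluids {\bf 7}, 2778 (1995).
\bibitem{AAKV} L.~Ts.~Adzhemyan, N.~V.~Antonov, M.~V.~Kompaniets, and A.~N.~Vasil'ev, Int. J. Mod. Phys. B {\bf 17}, 2137 (2003); nlin/0207007.
\bibitem{AHKV1} L.~Ts.~Adzhemyan, J.~Honkonen, M.~V.~Kompaniets, and A.~N.~Vasil'ev, Phys. Rev. E {\bf 68}, 055302 (2003); nlin/0302063.
\bibitem{AHKV2} L.~Ts.~Adzhemyan, J.~Honkonen, M.~V.~Kompaniets, and A.~N.~Vasil'ev, Phys. Rev. E {\bf 71}, 036305 (2005); nlin/0407067.
\bibitem{Ronis} D.~Ronis, Phys. Rev. A {\bf 36}, 3322 (1987).
\bibitem{HN} J.~Honkonen and M.~Yu.~Nalimov, Z. Phys. B {\bf 99}, 297 (1996).
\bibitem{AHH} L.~Ts.~Adzhemyan, M.~Hnatich, and J.~Honkonen, Eur. Phys. J. B {\bf 73}, 275 (2010).
\bibitem{ADEK} L.~Ts.~Adzhemyan, D.~A.~Davletbaeva, D.~A.~Evdokimov, and M.~V.~Kompaniets, arXiv:2610.01507.
\bibitem{Speer} E.~R.~Speer, J. Math. Phys. {\bf 9}, 1404 (1968).
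\bibitem{BM} P.~Breitenlohner and D.~Maison, Commun. Math. Phys. {\bf 52}, 11, 39, 55 (1977).
\bibitem{Vasiliev} A.~N.~Vasil'ev, {\it The Field Theoretic Renormalization Group in Critical Behavior Theory and Stochastic Dynamics} (Chapman \& Hall/CRC, Boca Raton, 2004).
\bibitem{HN89} J.~Honkonen and M.~Yu.~Nalimov, J. Phys. A {\bf 22}, 751 (1989).
\bibitem{Janssen} H.~K.~Janssen, K.~Oerding, F.~van~Wijland, and H.~J.~Hilhorst, Eur. Phys. J. B {\bf 7}, 137 (1999).
\bibitem{Deker} U.~Deker and F.~Haake, Phys. Rev. A {\bf 11}, 2043 (1975).
\bibitem{AHKS} L.~Ts.~Adzhemyan, J.~Honkonen, T.~L.~Kim, and L.~Sladkoff, Phys. Rev. E {\bf 71}, 056311 (2005); physics/0412019.
\end{thebibliography}

\end{document}
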